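\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf A}
\newcommand{\bF}{\mathbf F}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sus}{\Sigma^{\infty}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
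\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cre}{cr}
\DeclareMathOperator{\rel}{rel}

\begin{document}
\title{Segal Operations for Arbitrary Spaces and the Range of the\\
Kahn--Priddy Theorem in Algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gunnarsson and Staffeldt constructed Segal operations on Waldhausen's $A(X)$ for connected simplicial abelian groups $X$. We construct operations $A(X)\to A(D_nX)$ for all spaces, and operations $A(X)\to A(X\times B\Sigma_n)$ for all $E_\infty$-spaces. They assemble to $E_\infty$-maps, and we compute their transfers as maps of spaces. We then ask when the reduced transfer from $A(X\times B\Sigma_p)$ to $A(X)$ has a section on $p$-completed base point components. For odd $p$ we answer this for every connected $X$ of finite type with finite fundamental group. A section exists exactly when $p$ does not divide $|\pi_1X|$ and the $p$th power map of the free loop space has neither $0$ nor $1$ as an eigenvalue on mod $p$ homology in positive degrees.
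\end{abstract}

\section{Introduction}\label{Introduction}

Let $X$ be a space, let $A(X)$ be its algebraic $K$-theory, and let $D_nX=E\Sigma_n\times_{\Sigma_n}X^n$. This paper has two aims. The first is to construct Segal operations
\[
\tilde\theta^n\colon A(X)\longrightarrow A(D_nX)
\]
with no hypothesis on $X$. The second is to find the spaces for which the main application of such operations, the Kahn--Priddy theorem, is true.

Segal \cite{Segal} introduced his operations in stable homotopy in order to reprove the theorem of Kahn and Priddy \cite{KP}. Waldhausen \cite{W82} carried both the operations and the theorem over to $A(*)$. Building on work of Gunnarsson and Schw\"anzl \cite{GSch}, Gunnarsson and Staffeldt \cite{GS} treated $A(X)$ for a connected simplicial abelian group $X$. They also pointed out that there is a total operation for any connected space, and left its properties open. Our first result extends \cite[Theorem 1.1]{GS}.

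\begin{theorem}\label{operations}
For every space $X$ there are maps $\tilde\theta^n\colon A(X)\to A(D_nX)$, natural in $X$, such that
\begin{enumerate}
\item $\tilde\theta^1$ is the identity, and
\item the total map $A(X)\to\{1\}\times\prod_{n\ge1}A(D_nX)$ is an $E_\infty$-map, where the target is multiplied using the maps $D_mX\times D_nX\to D_{m+n}X$.
\end{enumerate}
For every $E_\infty$-space $X$ they induce maps $\theta^n\colon A(X)\to A(X\times B\Sigma_n)$ with the corresponding two properties.
\end{theorem}

Write $\phi_n$ for either of the transfers $A(D_nX)\to A(X^n)$ and $A(X\times B\Sigma_n)\to A(X)$. For a partition $\lambda$ of the set $\{1,\dots,n\}$ into $|\lambda|$ blocks, let $\Delta_\lambda\colon X^{|\lambda|}\to X^n$ be the associated diagonal, and put $\epsilon(\lambda)=\prod_{B\in\lambda}(-1)^{|B|-1}(|B|-1)!$. Let $a^{\times k}\in A(X^k)$ be the external power of $a\in A(X)$.

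\begin{theorem}\label{formula}
For every space $X$ there is a homotopy of maps $A(X)\to A(X^n)$
\[
\phi_n\tilde\theta^n(a)\simeq\sum_\lambda\epsilon(\lambda)\,\Delta_{\lambda*}\bigl(a^{\times|\lambda|}\bigr).
\]
If $X$ is an $E_\infty$-space with $k$th power maps $\tau^k$, then
$\phi_n\theta^n(a)\simeq\sum_\lambda\epsilon(\lambda)\prod_{B\in\lambda}\tau^{|B|}_*(a)$.
On $\pi_j$ for $j>0$ these maps induce $(-1)^{n-1}(n-1)!\,\Delta_*$ and $(-1)^{n-1}(n-1)!\,\tau^n_*$, where $\Delta\colon X\to X^n$ is the diagonal.
\end{theorem}

For connected simplicial abelian groups the last formula is that of \cite[Theorem 1.2]{GS}. Our operations are given on finite sets over $X$ by the same rule as the operations of \cite{GS}. We do not need, and do not prove, a closer comparison.

We turn to the Kahn--Priddy theorem. Let $A_0(X)$ be the base point component of $A(X)$, and let $\widetilde A_0(X\times B\Sigma_p\rel X)$ be the fiber of the projection $A_0(X\times B\Sigma_p)\to A_0(X)$. Let $LX$ be the free loop space and let $\psi\colon LX\to LX$ traverse each loop $p$ times. For a prime $p$ and a connected space $X$, consider three conditions.
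\begin{enumerate}
\item[(a)] After $p$-completion, $\phi_p\colon\widetilde A_0(X\times B\Sigma_p\rel X)\to A_0(X)$ has a section up to homotopy.
\item[(b)] This map is surjective on $p$-localized homotopy groups.
\item[(c)] The group $\pi_1X$ is finite of order prime to $p$, and for every $j>0$ neither $0$ nor $1$ is an eigenvalue of $\psi_*$ on $H_j(LX;\bF_p)$.
\end{enumerate}
Gunnarsson and Staffeldt prove (b) when $p$ is odd and $X$ is a connected simplicial abelian group that is degreewise finite of order prime to $p$ \cite[Theorem 1.4]{GS}. We know of no later improvement. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be connected, with finite fundamental group $\pi$ and finitely generated higher homotopy groups.
\begin{enumerate}
\item For every prime $p$, {\rm(c)} implies {\rm(a)} and {\rm(a)} implies {\rm(b)}.
\item For odd $p$, {\rm(a)} and {\rm(c)} are equivalent. For $p\ge5$ all three conditions are equivalent.
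\item For every prime $p$, all three conditions are equivalent if $p\nmid|\pi|$ or if $X$ is not $\bF_p$-acyclic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{explicit}
Let $p$ be any prime.
\begin{enumerate}
\item If $X$ is connected and its homotopy groups are finite of order prime to $p$, then {\rm(a)} and {\rm(b)} hold.
\item Conversely, let $X$ be as in theorem \ref{main} and satisfy {\rm(b)}. Its homotopy groups are finite of order prime to $p$ if $X$ is nilpotent or aspherical. The same is true if $\operatorname{Hom}(\pi,\bF_p^\times)$ is trivial and either $p\ge5$ or $p\nmid|\pi|$.
\item A connected $E_\infty$-space, subject to no finiteness condition, satisfies {\rm(a)} if and only if it is $\bF_p$-acyclic.
\end{enumerate}
\end{corollary}

Thus, for a finite group $G$, the Kahn--Priddy theorem holds for $A(BG)$ exactly at the primes not dividing $|G|$. Part 3 covers all connected simplicial abelian groups. Acyclicity does not suffice in general: by part 2, the $\bF_2$-acyclic space $S^1\cup_3e^2$ fails (b) at $p=2$.

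Two questions remain. When $X$ is $\bF_p$-acyclic and $p$ divides $|\pi|$, we have not excluded (a) for $p=2$, or (b) for $p\le3$. Also, we do not know whether a space of finite type can satisfy (c) without being among those of corollary \ref{explicit}, part 1.

In section \ref{Polynomial} we extend polynomial functors of finite sets over $X$ to maps on $A(X)$. The method comes from Barwick, Glasman, Mathew and Nikolaus \cite{BGMN}, who make $K$-theory functorial for polynomial functors of stable $\infty$-categories. They remark that their theorem does not yield Segal's operations, which are defined on a non-additive category. Lemma \ref{comparison} bridges this gap.

In section \ref{Operations} we prove theorems \ref{operations} and \ref{formula}, and in section \ref{Sections} we use them to construct sections, following Segal's strategy. Balderrama \cite{Bald} has recently used a version of that strategy in chromatic, motivic and synthetic homotopy theory. His work includes an analogue of theorem \ref{formula} for cyclic extended powers in stable homotopy.

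In section \ref{Transfer} we obtain obstructions from the cyclotomic trace of B\"okstedt, Hsiang and Madsen \cite{BHM}. Transfers in topological cyclic homology were computed in general by Schlichtkrull \cite{Sch}; we derive the case we need in the formalism of \cite{NS}. Sections \ref{Coprime} and \ref{Divisible} prove theorem \ref{main}. The last of them uses Soul\'e's construction of classes from norm-compatible units \cite{Soule}, a device also employed in \cite{BHM}.

\section{Polynomial functors of finite sets over a space}\label{Polynomial}

We work with $\infty$-categories. Let $\Perf(X)$ be the category of compact objects in $\Fun(X,\Sp)$, and let $\bS_x$ be the object corepresenting evaluation at $x\in X$. We write $K$ for nonconnective $K$-theory. It is lax symmetric monoidal, and it takes Verdier quotient sequences, up to idempotent completion, to fiber sequences \cite{BGT1,BGT2}. The space $A(X)$ consists of the components of $\Omega^\infty K(\Perf X)$ in the subgroup generated by the classes $[\bS_x]$. Let $\cP\subset\Perf(X)$ be the full subcategory of finite sums of the $\bS_x$. By Waldhausen's plus construction theorem \cite[Section 2.2]{W85}, $A(X)$ is the group completion of the $E_\infty$-space $\cP^\simeq$ of objects of $\cP$.

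Let $\cF$ be the category of retractive spaces $X\sqcup c$ over $X$, where $c$ is a finite set with a map to $X$. We denote such an object by $c$, and the coproduct by $\vee$. The space $\Map(x,c)$ is the disjoint union of a base point and the spaces of paths from $x$ to the points of $c$. Hence $\cF^\simeq=\coprod_nD_nX$ is the free $E_\infty$-space on $X$. Fiberwise stabilization is a coproduct-preserving functor $\Sus\colon\cF\to\cP$ that takes $x$ to $\bS_x$.

Let $G$ be a functor from a pointed category $\cC$ with finite coproducts to an idempotent complete stable category. Its cross effect $\cre_nG(c_1,\dots,c_n)$ is the summand of $G(c_1\vee\dots\vee c_n)$ killed by each map that collapses one $c_i$. We say that $G$ has \emph{degree at most $N$} if $\cre_{N+1}G=0$, and that $G$ is \emph{polynomial} if this holds for some $N$.

\begin{theorem}\label{extension}
A polynomial functor $G\colon\cF\to\cD$ to a small idempotent complete stable category induces a map $G_\sharp\colon A(X)\to\Omega^\infty K(\cD)$, naturally in $X$ and in exact functors of $\cD$. These maps have the following properties.
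\begin{enumerate}
\item A cofiber sequence $G'\to G\to G''$ gives a homotopy $G_\sharp\simeq G'_\sharp+G''_\sharp$.
\item If $\cD$ has a biexact symmetric monoidal product and $G\colon(\cF,\vee)\to(\cD,\otimes)$ is symmetric monoidal, then $G_\sharp$ is naturally an $E_\infty$-map to the multiplicative $E_\infty$-space $\Omega^\infty K(\cD)$.
\item If $G(c)=(\Sus c)^{\boxtimes k}\in\Perf(X^k)$, then $G_\sharp(a)\simeq a^{\times k}$.
\end{enumerate}
\end{theorem}

We begin with a categorical version of a monoid ring modulo a power of its augmentation ideal. Give $\Fun(\cC^{\rm op},\Sp)$ the Day convolution product for $\vee$. The Yoneda functor $h(c)=\Sus_+\Map(-,c)$ is symmetric monoidal, and it splits as $h(c)=\mathbf 1\oplus\bar h(c)$. We have
\begin{equation}\label{hbar}
\bar h(c\vee d)=\bar h(c)\oplus\bar h(d)\oplus\bigl(\bar h(c)\otimes\bar h(d)\bigr).
\end{equation}
So the products $\bar h(c_0)\otimes\dots\otimes\bar h(c_N)$ generate a thick subcategory of the compact objects that is a tensor ideal. Let $\Gamma_N\cC$ be the idempotent completion of the quotient.

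The exact extension of a functor $G$ along $h$ takes $\bar h(c_1)\otimes\dots\otimes\bar h(c_n)$ to $\cre_nG(c_1,\dots,c_n)$. Therefore functors of degree at most $N$ on $\cC$ are the same as exact functors on $\Gamma_N\cC$. The same holds for symmetric monoidal functors. In particular $\Gamma_0\cC=\Perf(*)$.

\begin{lemma}\label{comparison}
The map of $E_\infty$-rings $K(\Gamma_N\cF)\to K(\Gamma_N\cP)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cC$ be $\cF$ or $\cP$, and let $J\cC$ be the kernel of $\Gamma_N\cC\to\Gamma_{N-1}\cC$. By localization and induction, it suffices to show that $J\cF\to J\cP$ is an equivalence. By \eqref{hbar}, both categories are generated by the objects $k(x)=\bar h(x_1)\otimes\dots\otimes\bar h(x_N)$ with $x\in X^N$.

By the Yoneda lemma, the functor $c\mapsto\map_{\Gamma_N\cC}(k(x),h(c))$ corepresents $G\mapsto\cre_NG(x)$ among functors $G\colon\cC\to\Sp$ of degree at most $N$. We identify the corepresenting object in a second way.

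Let $\ell_y(c)$ be the fiber at $y\in X$ of the parametrized spectrum determined by $c$. On $\cF$ this is $\Sus\Map(y,c)$, and on $\cP$ it is the connective spectrum $\map(\bS_y,c)$. In either case $\ell_y$ preserves finite coproducts, and it corepresents evaluation at $y$ among such functors. This is the pointed Yoneda lemma for $\cF$ and the additive one for $\cP$. Hence $B(c_1,\dots,c_N)=\bigotimes_i\ell_{x_i}(c_i)$ corepresents evaluation at $x$ among functors preserving finite coproducts in each variable.

Since $\vee\colon\cC^N\to\cC$ is left adjoint to the diagonal $\Delta$, maps $B\Delta\to G$ are the same as maps $B\to G\circ\vee$. Now $G\circ\vee$ is the sum of $\cre_NG$ and of functors independent of some variable. There are no nonzero maps from $B$ to the latter, because $B$ vanishes when any variable is zero. The functor $\cre_NG$ preserves finite coproducts in each variable, because $\cre_{N+1}G=0$. Thus $B\Delta$ corepresents $\cre_NG(x)$, with universal element the product of the inclusions $x_i\to x_1\vee\dots\vee x_N$.

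The functor $B\Delta$ for $\cP$ restricts to the one for $\cF$, and the universal elements correspond. So $\Gamma_N\cF\to\Gamma_N\cP$ preserves mapping spectra out of each $k(x)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{extension}]
The functor $h$ gives an $E_\infty$-map from $\cP^\simeq$ to the multiplicative space $\Omega^\infty K(\Gamma_N\cP)$. Each $[h(c)]=1+[\bar h(c)]$ is a unit, since $[\bar h(c)]$ is nilpotent. So the map extends uniquely to an $E_\infty$-map $u_N$ on $A(X)$. For $G$ of degree at most $N$, define $G_\sharp$ to be
\[
A(X)\xrightarrow{u_N}\Omega^\infty K(\Gamma_N\cP)\xleftarrow{\ \simeq\ }\Omega^\infty K(\Gamma_N\cF)\longrightarrow\Omega^\infty K(\cD).
\]
This is natural and is compatible with increasing $N$. Part 1 follows from the additivity theorem, and part 2 holds by construction.

For part 3, first take $k=1$. A functor of degree at most one is the sum of a constant functor and an additive one. So for any small additive category $\cC$ we have $\Gamma_1\cC\simeq\Perf(*)\times\cC'$, where $\cC'$ is the idempotent complete stable envelope of $\cC$, and $h(c)=(\bS,c)$. The fiber of $\Omega^\infty K(\Gamma_1\cC)\to\Omega^\infty K(\Gamma_0\cC)$ over $1$ is a multiplicative $E_\infty$-space with underlying space $\Omega^\infty K(\cC')$.

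This fiber and $\cC^\simeq$ are product-preserving functors on the semiadditive category of small additive categories. Such functors, and natural maps between them, lift uniquely to $E_\infty$-spaces \cite[Section 2]{GGN}. Hence the multiplication on the fiber is the usual addition, and $h$ induces the usual $E_\infty$-map. For $\cC=\cP$ this says that $u_1(a)\simeq(1,a)$.

For general $k$, consider the symmetric monoidal functor $c\mapsto h(\Sus c)^{\boxtimes k}$ to $(\Gamma_1\cP)^{\otimes k}$. It has degree at most $k$ and is defined on $\cP$. The $E_\infty$-map it induces agrees on $\cP^\simeq$ with the $E_\infty$-map $a\mapsto u_1(a)^{\times k}$, so the two agree on $A(X)$. Now project to the factor $\Perf(X)^{\otimes k}=\Perf(X^k)$.
\end{proof}

\section{The operations and their transfers}\label{Operations}

Call a map in $\cF$ \emph{injective} if the underlying map of finite pointed sets is injective. Define $Q\colon\cF\to\Fun((\cF^\simeq)^{\rm op},\Sp)$ by
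\[
Q(c)(d)=\Sus\bigl(\Map(d,c)/\{\text{non-injective maps}\}\bigr).
\]
This is a functor because $gf$ is non-injective whenever $f$ is. An injective map is an equivalence onto a unique subset $c'$ of $c$, so $Q(c)\simeq\bigoplus_{c'\subset c}\bS_{c'}$. Let $Q^n(c)\in\Perf(D_nX)$ be the part of weight $n$, which is indexed by the subsets with $n$ elements.

\begin{proof}[Proof of theorem \ref{operations}]
The functor $\Map$ is lax symmetric monoidal. The non-injective maps form a union of components that is stable under wedge sum with any map. So $\Map$ lifts to a lax symmetric monoidal functor to pairs, each consisting of a space and a union of its components, with the pushout product. Passing to quotients shows that $Q$ is lax symmetric monoidal for Day convolution. It is symmetric monoidal because a subset of $c\vee d$ is the same as a subset of $c$ together with a subset of $d$.

Dividing by the ideal of weights greater than $N$ gives symmetric monoidal functors
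\[
Q^{\le N}\colon\cF\longrightarrow\prod_{0\le n\le N}\Perf(D_nX).
\]
Since $Q(c)$ is the unit plus terms of positive weight, $Q^{\le N}$ has degree at most $N$. Put $\tilde\theta^n=Q^n_\sharp$. By theorem \ref{extension} the maps $Q^{\le N}_\sharp$ form a tower of $E_\infty$-maps, and $Q^{\le0}_\sharp$ is constant at $1$. The limit is an $E_\infty$-map to $\{1\}\times\prod_{n\ge1}\Omega^\infty K(\Perf D_nX)$. The components belonging to $\{1\}\times\prod A(D_nX)$ form a subgroup, which contains the image $1+[\bS_x]$ of each generator of $\pi_0A(X)$. This proves part 2. Part 1 holds because $Q^1=\Sus$.

If $X$ is an $E_\infty$-space, its structure maps and the projections $D_nX\to B\Sigma_n$ define an $E_\infty$-map $\xi\colon\coprod D_nX\to X\times\coprod B\Sigma_n$. Pushforward along $\xi$ is symmetric monoidal and preserves weights. The preceding argument therefore applies to $\theta^n=\xi_*\tilde\theta^n$.
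\end{proof}

\begin{proof}[Proof of theorem \ref{formula}]
The transfer is induced by pullback along the covering $X^n\to D_nX$. Let $R^n$ be the pullback of $Q^n$, so that $R^n_\sharp=\phi_n\tilde\theta^n$.

The fiber of $(\Sus c)^{\boxtimes n}$ at $(x_1,\dots,x_n)$ is $\Sus\bigwedge_i\Map(x_i,c)$. Each component other than the base point determines a function $\{1,\dots,n\}\to c$. Filter by the cardinality of the image of this function. Maps in $\cF$ do not increase this cardinality. When they preserve it, they preserve the partition $\lambda$ into fibers of the function. So the associated graded functor splits as a sum over $\lambda$.

The fold map defines a natural map from $\Delta_{\lambda!}R^{|\lambda|}(c)$ to the summand of $\lambda$. It is an equivalence, since both sides are the sum of the same generators, indexed by the injections from the set of blocks of $\lambda$ to $c$. Theorem \ref{extension} now gives
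\[
a^{\times n}\simeq\sum_\lambda\Delta_{\lambda*}\phi_{|\lambda|}\tilde\theta^{|\lambda|}(a).
\]
Apply this to the set of blocks of a partition $\nu$. It shows that $\Delta_{\nu*}(a^{\times|\nu|})$ is the sum of the terms above over all coarsenings $\lambda$ of $\nu$. M\"obius inversion in the partition lattice gives the first formula, because $\epsilon(\lambda)$ is the value of the M\"obius function between the discrete partition and $\lambda$.

For an $E_\infty$-space, the covering $X^n\to D_nX$ is the pullback of $X\times E\Sigma_n\to X\times B\Sigma_n$ along $\xi$. Hence $\phi_n\xi_*\simeq\mu_*\phi_n$, where $\mu\colon X^n\to X$ is the multiplication. This gives the second formula.

Finally, for $k\ge2$ the map $a\mapsto a^{\times k}$ factors through the diagonal $A(X)\to A(X)^{\wedge k}$, which is zero on $\pi_j$ for $j>0$. Only the partition with one block contributes.
\end{proof}

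\section{Sections obtained from the operations}\label{Sections}

From now on $p$ is a fixed prime, spectra and the spaces $A_0(X)$ are tacitly $p$-completed, and homology and cohomology have coefficients in $\bF_p$ unless others are shown. Let $\bA(X)$ be the completion of $\tau_{\ge1}K(\Perf X)$, so that $\Omega^\infty\bA(X)=A_0(X)$.

\begin{proposition}\label{sections}
Condition {\rm(a)} holds for $BG$ if $G$ is a finite group of order prime to $p$. It also holds for every connected $\bF_p$-acyclic $E_\infty$-space.
\end{proposition}

We first remove the need to land in the reduced theory.

\begin{lemma}\label{unreduced}
Condition {\rm(a)} holds if there is a based map $s\colon A_0(X)\to A_0(X\times B\Sigma_p)$ such that $\phi_ps$ is an equivalence.
\end{lemma}

\begin{proof}
Let $i$ and $r$ be induced by the inclusion of $X$ in $X\times B\Sigma_p$ and by the projection. Then $s-irs$ lifts to the fiber of $r$. Since $\phi_pi=p!$, its composite with $\phi_p$ is $\phi_ps-p!\,rs$. On each homotopy group $M$ this composite induces automorphisms of $M/p$ and of the kernel of $p$. As $M$ is derived $p$-complete, it induces an automorphism of $M$.
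\end{proof}

\begin{proof}[Proof of proposition \ref{sections}]
The homotopy groups of a connected $\bF_p$-acyclic $E_\infty$-space are uniquely $p$-divisible. So $\tau^p$ is an equivalence, and theorem \ref{formula} lets us take $s=\theta^p$.

For $X=BG$, the diagonal $d\colon X\times B\Sigma_p\to D_pX$ is equivalent to a finite covering with fiber $G^p/G$. It therefore has a transfer $d^*$, and we put $s=d^*\tilde\theta^p$. Pullbacks commute, so $\phi_pd^*\simeq\Delta^*\phi_p$. On homotopy groups we obtain
\[
\phi_ps=\pm(p-1)!\,\Delta^*\Delta_*.
\]
Every $G$-action extends to $G^p$ through the first projection. So, by the projection formula, $\Delta^*\Delta_*$ is multiplication by the class $\beta$ of the $G$-set $G^p/G$ in the Burnside ring of $G$. A subgroup $H$ fixes $\beta_H=|C_G(H)|^{p-1}$ points of this set. The relation $\prod_H(\beta-\beta_H)=0$ holds in the Burnside ring and has constant term prime to $p$. Hence $\beta$ acts invertibly, and lemma \ref{unreduced} applies.
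\end{proof}

\section{Transfers in topological cyclic homology}\label{Transfer}

We first recall the results to be used. Spectra with an action of the circle group $\bT$ are assumed bounded below. A \emph{Frobenius lift} on such a spectrum $Z$ is a $\bT$-map $\psi\colon Z^{(p)}\to Z$, where $\bT$ acts on $Z^{(p)}=Z$ through its $p$th power map. Its adjoint $\tilde\psi\colon Z\to Z^{hC_p}$ makes $Z$ a cyclotomic spectrum and induces an endomorphism $\Phi$ of $Z^{h\bT}$. By \cite[Sections II.4 and IV.3]{NS}, the circle norm is an equivalence
\begin{equation}\label{norm}
\Sigma Z_{h\bT}=\Sigma(Z_{hC_p})_{h\bT}\simeq(Z_{hC_p})^{h\bT},
\end{equation}
and both squares in the following diagram are cartesian.
\begin{equation}\label{squares}
\begin{CD}
\TC(Z)@>{\iota}>>Z^{h\bT}@>>>Z\\
@V{\omega}VV @VV{1-\Phi}V @VV{1-\psi}V\\
\Sigma Z_{h\bT}@>{\Nm}>>Z^{h\bT}@>>>Z
\end{CD}
\end{equation}
Call the upper composite $\tr$ and the lower composite $\trf$. The maps $\iota$ and $\tr$ are natural for all cyclotomic maps. The map $\omega$ is natural for maps that respect the lifts.

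For a space $Y$ put $T_Y=\Sus_+LY$, with Frobenius lift given by $p$-fold traversal of loops. There is an equivalence $\THH(\Perf Y)\simeq T_Y$, natural in $Y$ and compatible with products \cite{BHM,NS}. The cyclotomic trace $\bA(Y)\to\TC(T_Y)$ is natural for exact functors, and we use it to regard $\tr$ and $\omega$ as defined on $\bA(Y)$. The composite of the trace with the assembly map $\Sus_+Y\to K(\Perf Y)$ is the $\bT$-equivariant inclusion of the constant loops.

Let $G$ be a finite group. The forgetful functor $\Perf(BG)\to\Perf(*)$ induces a cyclotomic map $\rho\colon T_{BG}\to\bS$. The trace carries the transfer $\bA(Y\times BG)\to\bA(Y)$ to $\TC(1\otimes\rho)$. The map $\rho$ need not respect the lifts. Its cyclotomic structure amounts to a $\bT$-map $\delta\colon T_{BG}\to\bS_{hC_p}$ together with a homotopy
\begin{equation}\label{defect}
\rho^{hC_p}\tilde\psi-\tilde\psi\rho\simeq\Nm_{C_p}\delta.
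\end{equation}

\begin{proposition}\label{transferformula}
Let $Z$ have a Frobenius lift, and let $\delta_Z$ be the composite
\[
Z\otimes T_{BG}\xrightarrow{1\otimes\delta}Z\otimes\bS_{hC_p}=(Z^{(p)})_{hC_p}\xrightarrow{\psi}Z_{hC_p}.
\]
Then, under the identification \eqref{norm},
\[
\omega\circ\TC(1\otimes\rho)\simeq\Sigma(1\otimes\rho)_{h\bT}\circ\omega+\delta_Z^{h\bT}\circ\iota.
\]
\end{proposition}

\begin{proof}
Put $f=1\otimes\rho$. The norm is a map of modules over the homotopy fixed point functor. So tensoring \eqref{defect} with the lift of $Z$ gives $f^{hC_p}\tilde\psi-\tilde\psi f\simeq\Nm_{C_p}\delta_Z$, and this is the cyclotomic structure of $f$. The left square of \eqref{squares} describes $\TC$ by pairs $(x,w)$ with a homotopy $(1-\Phi)x\simeq\Nm w$. The map $\TC(f)$ sends such a pair to the one given by
\[
(1-\Phi)fx=f(1-\Phi)x+(f\Phi-\Phi f)x\simeq\Nm(fw+\delta_Zx).\qedhere
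\]
\end{proof}

\begin{corollary}\label{obstruction}
Suppose that $p$ divides $|G|$. Let $q\colon Z\to Z'$ be a $\bT$-map such that $q\psi$ is equivariantly null. Then the composites of $\TC(1\otimes\rho)$ with
\[
\tr\colon\TC(Z)\to Z\qquad\text{and}\qquad q\omega\colon\TC(Z)\to\Sigma Z'_{h\bT}
\]
are both zero in mod $p$ homology.
\end{corollary}

\begin{proof}
The equivariant map $T_{BG}\to\bS\to H\bF_p$ is a class in $H^0((LBG)_{h\bT})$, that is, a class function on $G$. It is the character of the regular representation, which is zero mod $p$. So $H\bF_p\otimes\rho$ is equivariantly null, and both $1\otimes\rho$ and $(1\otimes\rho)_{h\bT}$ are zero in homology. Since $q$ annihilates $\delta_Z$, proposition \ref{transferformula} finishes the proof.
\end{proof}

We apply the corollary in two ways. Under (a), every map $\Sus V\to\bA(X)$ from the suspension spectrum of a connected pointed space lifts through the transfer, by adjunction. Under (b), with $X$ as in theorem \ref{main}, every element of $\pi_*\bA(X)$ lifts. For this we use Betley's theorem \cite{Betley} that the homotopy groups of $A(X)$ are finitely generated for such $X$, so that completion tensors them with $\bZ_p$. The same theorem shows that (a) implies (b) for these spaces.

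\begin{lemma}\label{acyclic}
A connected space satisfying {\rm(a)} is $\bF_p$-acyclic. So is a space as in theorem \ref{main} satisfying {\rm(b)}.
\end{lemma}

\begin{proof}
The composite $\Sus X\to\bA(X)\to T_X$ is split injective in homology, by evaluation of loops. Under (a) it is zero in homology, by corollary \ref{obstruction}. Under (b) it vanishes on spherical classes. These span the lowest nonzero reduced homology group of a space of finite type, so there is no such group.
\end{proof}

When both obstructions are absent, the transfer splits stably.

\begin{proposition}\label{stablesplitting}
Let $Z$ have a Frobenius lift such that $\psi$ and $1-\psi$ are equivalences. Then $\TC(1\otimes\rho)\colon\TC(Z\otimes T_{BC_p})\to\TC(Z)$ has a section.
\end{proposition}

\begin{proof}
Write $T=T_{BC_p}=\bigoplus_{g\in C_p}T_g$, where $T_g\simeq\Sus_+BC_p$ corresponds to the loops in the class $g$. We claim that $\delta$ is equivariantly null on $T_1$ and is an equivalence on $T_g$ for $g\ne1$.

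The Segal conjecture for $C_p$, due to Lin and Gunawardena (see \cite{AGM}), says that $(\Nm_{C_p},\tilde\psi)\colon\bS_{hC_p}\oplus\bS\to\bS^{hC_p}$ is an equivalence. By \eqref{defect}, $\delta$ is the first component of $\rho^{hC_p}\tilde\psi$.

The summand $T_1$ consists of constant loops, with trivial action and trivial lift. Its inclusion factors through assembly. So $\rho|T_1$ is the ordinary transfer $\Sus_+BC_p\to\bS$, which classifies the free transitive $C_p$-set, with trivial equivariant structure. It respects the lifts, and $\delta|T_1=0$.

The map $\tilde\psi$ identifies $LBC_p$ with the homotopy $C_p$-fixed points $\Map(BC_p,BC_p)$ of the component of constant loops. The component of $g\ne1$ corresponds to an automorphism $\alpha$ of $C_p$. Thus $\rho^{hC_p}\tilde\psi|T_g$ is adjoint to the map $\Sus_+B(C_p\times C_p)\to\bS$ classifying the set $C_p$ on which $(x,y)$ acts by multiplication by $x\alpha(y)$. Up to an automorphism of $C_p$, this is the adjoint of the norm $\bS_{hC_p}\to\bS^{hC_p}$. The claim follows.

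On $T$, the map $\psi$ lands in $T_1$ and is the identity there. So $1-\psi\otimes\psi$ is an equivalence of $Z\otimes T$, being triangular with diagonal entries $(1-\psi)\otimes1$ and $1$. By \eqref{squares}, $\omega$ is an equivalence for both $Z$ and $Z\otimes T$. Fix $g\neq1$, and let $j\colon\Sigma(Z\otimes T_g)_{h\bT}\to\TC(Z\otimes T)$ be the restriction of $\omega^{-1}$.

Since $\Phi$ lands in the summand of $1$, the $g$-component of $\iota j$ is $\Nm$. Its components away from $g$ and $1$ vanish. Proposition \ref{transferformula} gives
\[
\omega\,\TC(1\otimes\rho)\,j\simeq\Sigma(1\otimes\rho|T_g)_{h\bT}+(\delta_Z|Z\otimes T_g)^{h\bT}\Nm.
\]
The first term is zero in homology. The map $\delta_Z\colon Z\otimes T_g\to Z_{hC_p}$ is an equivalence, by the claim and the hypothesis on $\psi$. So the second term is an equivalence, by \eqref{norm} and naturality of the norm. The sum is a homology equivalence of complete bounded below spectra, hence an equivalence.
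\end{proof}

\section{Fundamental groups of order prime to $p$}\label{Coprime}

For the rest of the paper $X$ is as in theorem \ref{main}. The main result of this section is the following.

\begin{theorem}\label{coprime}
If $p\nmid|\pi|$, then {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{theorem}

The preparations apply to any finite $\pi$. Let $E$ be the fiber of $T_X\to T_{B\pi}$, with its Frobenius lift. The theorem of Dundas, Goodwillie and McCarthy \cite{DGM} says that relative $K$-theory and relative $\TC$ agree for a map of connective ring spectra that is an isomorphism on $\pi_0$. It gives a fiber sequence
\begin{equation}\label{DGM}
\TC(E)\longrightarrow\bA(X)\longrightarrow\bA(B\pi).
\end{equation}
There is a similar sequence for $X\times BG$, with fiber $\TC(E\otimes T_{BG})$, and the transfer maps it to \eqref{DGM}. Localizing $X$ at $p$ fiberwise over $B\pi$ does not change $E$. Hence it does not change $\bA(X)$ or $\bA(X\times BG)$, and we assume in this section that this has been done.

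We use the Fitting decomposition. Let $Z$ be a complete bounded below spectrum whose homotopy groups are finitely generated over $\bZ_p$, and let $f$ be an endomorphism. The ring $[Z,Z]$ is profinite, so $f^{n!}$ converges to an idempotent. This splits $Z$ into an \emph{invertible summand}, on which $f$ is an equivalence, and a \emph{nilpotent summand}, on each of whose mod $p$ homology groups $f$ is nilpotent. If either summand is nonzero, its lowest homotopy group surjects onto its lowest homology group.

Let $L_gX$ be the component of $LX$ belonging to $g\in\pi$. It has finite type.

\begin{lemma}\label{periodic}
Let $g$ have order $m$ prime to $p$, and let $N>0$ satisfy $p^N\equiv1\pmod m$. Then $\psi^N$ is the identity on its invertible summand in $\Sus_+L_gX$. For $g=1$ this summand is the summand $\Sus_+X$ of constant loops.
\end{lemma}

\begin{proof}
Let $I$ be the preimage of $L_gX$ under the restriction $\Map(BC_m,X)\to LX$. The map $I\to L_gX$ is invariant under $\psi^N$ up to homotopy over $X$. It suffices to show that the induced map from $I$ to the mapping telescope of $\psi^N$ is a homology equivalence. We compare the fibers over the base point of $X$.

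For a $p$-local $C_m$-module $M$, the group $H^i(BC_m,*;M)$ vanishes unless $i=1$, when it is the group of crossed homomorphisms. By obstruction theory, the components of the fiber of $I$ are therefore indexed by the conjugates $h$ of $g$. So are the components of the fiber of $L_gX$. Put $M=\pi_{i+1}X=M^h\oplus(h-1)M$ for $i\ge1$. On $\pi_i$ of the components belonging to $h$, the map of fibers is the inclusion $(h-1)M\subset M$.

The map $\psi^N$ acts on $M$ by $1+h+\dots+h^{p^N-1}$. This is $p^N$ on $M^h$ and $1$ on $(h-1)M$. So the map to the fiber of the telescope is injective on homotopy groups, with cokernels $M^h[1/p]$. The components of the target are simple spaces, and by injectivity so are those of the source. Since the cokernels are uniquely $p$-divisible, the map is a mod $p$ homology equivalence.
\end{proof}

\begin{proof}[Proof of theorem \ref{coprime}]
The components of $LB\pi$ are $\bF_p$-acyclic, and $\psi$ permutes them. Hence $E$ is the sum of the reduced suspension spectra $E_g$ of the components of $LX$, and $H_*E=H_{>0}(LX)$.

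Assume (c). Then $\psi$ and $1-\psi$ are equivalences of $E$. The obstructions to a section of $X\to B\pi$ vanish, so \eqref{DGM} splits as $\bA(X)\simeq\bA(B\pi)\oplus\TC(E)$. The first summand lifts through the transfer on infinite loop spaces, by proposition \ref{sections}. The second lifts through the transfer for $C_p$, by proposition \ref{stablesplitting}. Pushing forward from $C_p$ to $\Sigma_p$ multiplies the transfer by the unit $(p-1)!$. The sum of the two lifts satisfies the hypothesis of lemma \ref{unreduced}, and (a) follows. We have already seen that (a) implies (b).

Assume (b), and suppose that $1$ is an eigenvalue of $\psi$ on $H_*E$. For $g\in\pi$, let $r$ be the least positive integer with $g^{p^r}$ conjugate to $g$. For some $g$ the nilpotent summand $Z$ of $\psi^r-1$ on $E_g$ is nonzero. Let $N$ be the least positive integer with $g^{p^N}=g$. Then $N/r$ is the order of an automorphism of $\langle g\rangle$ induced by conjugation in $\pi$, so it is prime to $p$.

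Let $P$ be the lowest nonzero homotopy group of $Z$. By lemma \ref{periodic}, $\psi^r$ acts on $P$ with order prime to $p$. It is unipotent on $P/p$, so it acts trivially on $P$. For $z\in P\setminus pP$, the element $z+\psi z+\dots+\psi^{r-1}z$ is fixed by $\psi$. Its terms lie in different summands of $E$, so its Hurewicz image is nonzero. By \eqref{squares} it lifts to $\pi_*\TC(E)$, and so gives an element of $\pi_*\bA(X)$. This contradicts the assertion of corollary \ref{obstruction} about $\tr$.

Thus $1-\psi$ is an equivalence of $E$, and $\omega\colon\TC(E)\to\Sigma E_{h\bT}$ is an equivalence. Suppose that $0$ is an eigenvalue. Let $Z$ now be the nilpotent summand of $\psi$ on $E$, with lowest homology in degree $k$. Let $q\colon T_X\to Z'$ be the equivariant cofiber of $\psi$. The underlying spectrum of $Z'$ is the cofiber of $\psi|Z$. So it is $k$-connective, and
\[
H_k(Z'_{h\bT})=H_k(Z)/\psi H_k(Z)\ne0.
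\]
Some element of $\pi_kZ$ has nonzero image in this group. It defines an element of $\pi_{k+1}\Sigma E_{h\bT}=\pi_{k+1}\TC(E)$, and hence one of $\pi_{k+1}\bA(X)$. This contradicts the assertion of corollary \ref{obstruction} about $q\omega$.
\end{proof}

\begin{proposition}\label{determinant}
If {\rm(c)} holds and $\operatorname{Hom}(\pi,\bF_p^\times)$ is trivial, then $\pi_kX\otimes\bF_p=0$ for all $k\ge2$.
\end{proposition}

\begin{proof}
Otherwise take $k$ minimal with $M=\pi_kX\otimes\bF_p\ne0$. Using a section of $X\to B\pi$, write $X=Y_{h\pi}$, where $Y$ is a pointed $(k-1)$-connected $\pi$-space. The fundamental class gives equivariant maps
\[
LY\to LK(M,k)\to K(M,k-1).
\]
Their composite carries $\psi$ to multiplication by $p$, which is null.

The image of $H_*(\Omega Y)$ contains the Pontryagin subalgebra generated by $M$. This is an exterior or truncated polynomial algebra. Its top degree is one-dimensional, so $\pi$ acts trivially there. Coinvariants are exact, so the map $H_*(L_1X)=H_*(LY)_\pi\to H_*(K(M,k-1))_\pi$ is nonzero in a positive degree. It annihilates the image of $\psi$ in that degree, contrary to (c).
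\end{proof}

\section{Fundamental groups of order divisible by $p$}\label{Divisible}

\begin{theorem}\label{divisible}
Suppose that $p$ divides $|\pi|$.
\begin{enumerate}
\item If $p$ is odd, then {\rm(a)} fails.
\item If $p\ge5$, then {\rm(b)} fails.
\end{enumerate}
\end{theorem}

Both proofs use the same components of the loop space. Let $m>1$ be the largest power of $p$ that is the order of an element of $\pi$. No element of order $m$ is a $p$th power. Let $Y$ be one of the spaces $X$, $B\pi$ or $BC$, where $C\subset\pi$ is cyclic of order $m$. Let $\Lambda_Y\subset LY$ consist of the loops of order $m$ in $\pi_1Y$, and put $W_Y=(\Lambda_Y)_{h\bT}$.

The projection $q\colon T_Y\to\Sus_+\Lambda_Y$ satisfies $q\psi=0$, so corollary \ref{obstruction} applies to
\[
q\omega\colon\bA(Y)\longrightarrow\Sigma\Sus_+W_Y.
\]
This map is natural for $X\to B\pi\leftarrow BC$ and for automorphisms of $C$. Let $\chi\in H^2(W_Y;\bZ)$ be the pullback of the generator of $H^2(B\bT;\bZ)$.

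\begin{lemma}\label{Euler}
Every power of $\chi$ is nonzero in $H^*(W_X;\bQ)$.
\end{lemma}

\begin{proof}
The components of $\Lambda_{B\pi}$ are rationally acyclic, so the statement holds for $B\pi$. Rationalizing $X$ fiberwise over $B\pi$ does not change the rational cohomology of $W_X$. After this is done $X\to B\pi$ has a section, and hence so does $W_X\to W_{B\pi}$.
\end{proof}

\begin{lemma}\label{finiteimage}
If $X$ is $\bF_p$-acyclic, then $H^*(W_{B\pi})\to H^*(W_X)$ has finite-dimensional image.
\end{lemma}

\begin{proof}
We use three results on a compact Lie group $G$, due to Venkov and Quillen \cite{Quillen}. The algebra $H^*(BG)$ is finitely generated. For a closed subgroup $H$, the module $H^*(BH)$ is finite over it. A class that vanishes on all elementary abelian $p$-subgroups is nilpotent.

The component of $W_{B\pi}$ belonging to $g$ is $BG$, where $G=(C_\pi(g)\times\bR)/\langle(g,-1)\rangle$. The class $\chi$ comes from the projection $G\to\bR/\bZ$. An element of order $p$ outside the kernel would have a power of the form $(h,1/p)$, and then $g=h^{-p}$. This is impossible, so $\chi$ is nilpotent mod $p$.

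Let $y\in H^*(W_{B\pi})$ have positive degree. Its restriction to $\Lambda_{B\pi}=\coprod BC_\pi(g)$ is integral over $H^*(B\pi)$, which acts through evaluation of loops. The positive part of $H^*(B\pi)$ vanishes on $X$, and therefore on $\Lambda_X$. So a power of $y$ vanishes on $\Lambda_X$. By the Gysin sequence that power is divisible by $\chi$ in $H^*(W_X)$, and hence is nilpotent there. The image is thus a finitely generated algebra in which all elements of positive degree are nilpotent.
\end{proof}

\begin{proof}[Proof of the first part of theorem \ref{divisible}]
Assume (a). By lemma \ref{acyclic}, $X$ is $\bF_p$-acyclic. Let $E'\subset E$ be the summand given by the loops whose order in $\pi$ is a power of $p$, including $1$. It is preserved by $\psi$. Evaluation and the constant loops split it as $E^{c}\oplus E^0$, where $E^c$ is the fiber of $\Sus_+X\to\Sus_+B\pi$ and $E^0$ is the fiber of $\ev\colon E'\to E^c$.

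A power of $\psi$ carries all these loops into the component of the trivial loop. By lemma \ref{periodic} for $X$ and for $B\pi$, the map $\psi$ is nilpotent on each homology group of $E^0$. So $1-\psi$ is an equivalence of $E^0$. By \eqref{squares}, a map to $\Sigma E'_{h\bT}$ lifts to $\TC(E')$ whenever its composite with $\ev\circ\trf$ is null.

Reversal of loops extends the action of $\bT$ to $O(2)$. It induces involutions $\sigma$ of $E'$, $E'_{h\bT}$ and $W_Y$. The suspension coordinate in the source of $\trf$ is the Lie algebra of $\bT$, on which a reflection acts by $-1$. Hence $\trf\circ\sigma=-\sigma\circ\trf$. Since $\ev\circ\sigma=\ev$, we obtain
\[
\ev\circ\trf\circ(1+\sigma)=0.
\]

Let $V$ be the mapping cone of $(W_X)_+\to(W_{B\pi})_+$. It is a connected space, and $\Sus V$ is a summand of $\Sigma E'_{h\bT}$. The restriction of $1+\sigma$ to this summand lifts to $\TC(E')$, and by \eqref{DGM} it gives a map $\Sus V\to\bA(X)$. The composite of this map with $q\omega$ is $(1+\sigma)\partial$, where $\partial\colon\Sus V\to\Sigma\Sus_+W_X$ is the boundary map.

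By (a) and corollary \ref{obstruction}, $(1+\sigma)\partial$ is zero in cohomology. Since $p$ is odd, every $\sigma$-invariant class in $H^*(W_X)$ then comes from $H^*(W_{B\pi})$. So the invariants are finite-dimensional, by lemma \ref{finiteimage}. But the classes $\chi^{2i}$ are $\sigma$-invariant, and they have infinite order by lemma \ref{Euler}. The invariant summand of $\Sus_+W_X$ has finite type, so its mod $p$ cohomology is nonzero in every degree $4i$. This is a contradiction.
\end{proof}

For the second part we need a homotopy class, and we construct it from a unit. Let $p\ge5$ and put
\[
u(t)=1-t+t^2.
\]
The roots $\zeta$ of $u$ are the primitive sixth roots of unity. As $m$ is prime to $6$, the element $\zeta^m-1$ is a unit of $\bZ[\zeta]$. Therefore $u(g)$ is a unit in $\bZ[\langle g\rangle]$ for every $g$ of order $m$.

\begin{lemma}\label{family}
There are maps $\Theta\colon\Sigma\Sus_+W_Y\to\bA(Y)$, natural for the maps of $Y$ listed above, with the following property. If $Y=BC$ and $g$ generates $C$, the restriction of $\Theta$ to $L_gBC\simeq BC$ is obtained by letting the group $BC$ act on the class $[u(g)]\in\pi_1\bA(BC)$.
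\end{lemma}

\begin{proof}
Identify $\Perf(S^1)$ with the category of perfect $\bS[t^{\pm1}]$-modules. Let $\cD$ be its idempotent complete quotient by the thick subcategory generated by the cofiber of $u$. Rotation of $S^1$ gives an action of $\bT$ on $\cD$. Before completion, $K_1(\cD)=K_1(\bZ[t^{\pm1},1/u])$. This is the group of units, by the localization sequence and the fact that $\bZ[\zeta]$ is a principal ideal domain.

Let $f_k\colon S^1\to S^1/C_{p^k}\cong S^1$ be the quotient map. Since $u(t)$ divides $u(t^p)$, pullback along $f_k$ preserves the thick subcategory. It thus induces a functor $f_k^*\colon\cD\to\cD^{hC_{p^k}}$. On $K_1(\cD)$, the underlying functor of $f_1^*$ sends $[u]$ to its norm, which is $[u]$ again because $\prod_{\eta^p=1}u(\eta t)=u(t^p)$.

So the classes $f_k^*[u]\in\pi_1K(\cD)^{hC_{p^k}}$ are compatible under restriction, and they lift to $\pi_1K(\cD)^{hC_{p^\infty}}$. For $p$-complete spectra, the homotopy fixed points of $C_{p^\infty}$ and of $\bT$ agree. We obtain an equivariant map $\kappa\colon\Sigma\bS\to K(\cD)$ with underlying class $[u]$.

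For $\gamma\in\Lambda_Y$ the functor $\gamma_!\colon\Perf(S^1)\to\Perf(Y)$ inverts $u$, so it factors uniquely through $\cD$. This gives a natural $\bT$-invariant pairing $\Sus_+\Lambda_Y\otimes K(\cD)\to K(\Perf Y)$. Insert $\kappa$ and pass to homotopy orbits. The result lifts to $\bA(Y)$, since its source is $1$-connective and $K_0(\bZ[\pi_1Y])$ is finitely generated. This defines $\Theta$. The last assertion holds because $L_gBC$ is the orbit of a single loop under translation by $BC$.
\end{proof}

\begin{proof}[Proof of the second part of theorem \ref{divisible}]
Let $e=q\omega\Theta$, a natural endomorphism of $\Sigma\Sus_+W_Y$, and put $i=p-3$. We show that $\chi^i$ is a rational eigenvector of $e^*$ whose eigenvalue is a $p$-adic unit.

First take $Y=BC$, with generator $g$. The components of $\Lambda_Y$ are the $L_{g^n}BC\simeq BC$ for $n\in(\bZ/m)^\times$. On $L_{g^n}BC$ the circle acts by translation through the loop $g^n$. So each component of $W_Y$ is a $K(\bZ,2)$, and $\chi=ms$ for a class $s$ that restricts to a generator on every component. The automorphisms of $C$ fix $s$, permute the components transitively, and commute with $e$. Hence $e^*s^i=\lambda s^i$ for some $\lambda\in\bZ_p$.

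Let $x\in H^2(BC)$ be the restriction of $s$ to $L_gBC$. By equivariance, its restriction to $L_{g^n}BC$ is $n^{-1}x$. Choose $b\in H_{2i}(BC)$ dual to $x^i$, and let $b_n\in H_{2i}(W_Y)$ be its image from the component $L_{g^n}BC$. Then the $b_n$ form a basis, and $\langle s^i,b_n\rangle=n^{-i}$.

Identify $H_*(LBC)$ with $\bF_p[C]\otimes H_*(BC)$, and let $\alpha\in H_1(BC)$ be the class of $g$. The Pontryagin product $\alpha b$ is nonzero. Projection to homotopy orbits followed by $\trf$ is the action of the fundamental class of $\bT$. So, with a sign independent of $n$,
\[
\trf(b_n)=\pm\,n\,g^n\otimes\alpha b.
\]

Write $g\,u'(g)/u(g)=\sum_na_ng^n$ in $\bF_p[C]$. The Dennis trace of a unit is its logarithmic differential, so the trace of $[u(g)]$ is $\sum a_ng^n\otimes\alpha$. By \eqref{squares} we have $\trf\circ q\omega=q(1-\psi)\tr=q\tr$. Lemma \ref{family} therefore gives
\[
\trf(e_*b_1)=\pm\sum_{p\nmid n}a_n\,g^n\otimes\alpha b,
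\qquad\text{so}\qquad
e_*b_1=\pm\sum_{p\nmid n}a_nn^{-1}b_n.
\]
Pair with $s^i$. Since $n^{-1-i}\equiv n\pmod p$, we find
\[
\pm\lambda\equiv\sum_nna_n\equiv\Bigl(t\frac{d}{dt}\Bigr)\frac{tu'(t)}{u(t)}\bigg|_{t=1}=3-1=2\pmod p.
\]
Thus $\lambda$ is a unit. It depends only on $m$.

The rational cohomology of $W_{B\pi}$ is detected on the spaces $W_{BC}$. So $e^*\chi^i=\lambda\chi^i$ in $H^*(W_Y;\bZ_p)\otimes\bQ$ for $Y=B\pi$, and by naturality for $Y=X$. There $\chi^i\ne0$, by lemma \ref{Euler}. Hence the invertible summand of $e$ on $\Sigma\Sus_+W_X$ is nonzero.

Choose a homotopy class $z$ of this summand with nonzero mod $p$ Hurewicz image. Then $q\omega(\Theta z)=ez$ has nonzero Hurewicz image as well. By corollary \ref{obstruction}, the class $\Theta z\in\pi_*\bA(X)$ is not a transfer.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
If $p\nmid|\pi|$, apply theorem \ref{coprime}. If $p$ divides $|\pi|$, then (c) fails, and (a) implies (b) as noted before lemma \ref{acyclic}. Part 2 then follows from theorem \ref{divisible}, and part 3 from lemma \ref{acyclic}.
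\end{proof}

\begin{proof}[Proof of corollary \ref{explicit}]
In part 1, the homotopy groups of each component of $LX$ are finite of order prime to $p$. So $H_{>0}(LX)=0$, and (c) holds.

In part 2, $X$ is $\bF_p$-acyclic by lemma \ref{acyclic}. For a nilpotent space of finite type this forces the homotopy groups to be finite of order prime to $p$. For $X=B\pi$ it forces $p\nmid|\pi|$, since a finite group of order divisible by $p$ has nonzero mod $p$ cohomology in some positive degree \cite{Swan}. In the last case (c) holds by theorem \ref{main}, and proposition \ref{determinant} applies.

Part 3 combines proposition \ref{sections} and lemma \ref{acyclic}.
\end{proof}

\end{document}
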